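\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\Dcon}{\stackrel{D}{\rightarrow}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eop}{\hfill $\Box$\par\vspace{3mm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\bf A short proof of asymptotic normality for the quantile
spectral density goodness of fit test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof that the goodness of fit statistic of
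Lee and Subba Rao (2011) is asymptotically normal under the null hypothesis.
The conditions are the original ones: $\alpha$-mixing with rate $s>2$, and any
bandwidth with $M\to\infty$ and $M/T\to0$. The statistic is a sum over
quadruples of time points, and we show that any vanishing fraction of these
quadruples can be discarded. What remains is linear in each of several well
separated blocks, so that Lindeberg's method applies. The variance of the
statistic is never calculated. We also correct two points in the published
norming constants.
\end{abstract}

\section{Introduction}

A time series model is often checked through the squared distance between an
estimated spectral density and the one which the model implies. Such a
statistic is of degree four in the data and involves a growing number $M$ of
lags, and its null distribution is usually derived under strong conditions.
Hong (1996) treats independent observations. Shao (2011) allows for dependent
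white noise under geometric moment contraction, with $M=o(T^{1/2})$, where $T$
is the sample size. Xiao and Wu (2011) allow for serial correlation and
$M=O(T^{\beta})$, $\beta<1$, for functions of independent innovations with
rapidly decaying physical dependence. Eichler (2008) assumes summable cumulants
of all orders, and Leucht et al.\ (2022) work with functional linear processes.

Lee and Subba Rao (2011) build a test of this type from the indicators
$I(X_t\le x)$, whose cross spectrum they call the quantile spectral density
(see also Hagemann, 2011, and Kley et al., 2016). Their main result,
Theorem 3.2, gives a normal limit for the test statistic when the mixing
coefficients are $O(r^{-s})$, $s>2$, and $M\to\infty$, $M/T\to0$. The results
above do not cover these conditions, and as far as we know theirs is the only
proof that has been given. It evaluates the variance of the statistic from
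cumulants of Fourier transforms up to order eight. It then expands all four
factors of the statistic into martingale differences, separates six patterns of
coincidences and $24$ orderings, and establishes a law of large numbers for the
conditional variances.

In this paper we replace these steps by one inequality
(Theorem \ref{thm:small}), which says that a small fraction of the terms in the
statistic makes a small contribution, however the terms are chosen. This removes
the diagonal terms, the gaps between blocks and the end effects at the same
time. We then exchange the blocks, one by one, for Gaussian vectors, and read off
the limiting variance from a Gaussian quadratic form. No moment of order higher
than six is expanded. Economy of this kind is needed when $s$ is close to $2$.
The original proof bounds the $L_q$-norm of a conditional expectation at
distance $j$ by a multiple of $\alpha(j)$, whereas the mixing inequality gives
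$\alpha(j)^{1/q}$, and we do not use that bound.

Several of our devices are classical. Separating blocks by gaps is Bernstein's
method, and the exchange argument is due to Lindeberg (1922). Gaussian comparison
for quadratic forms in independent variables appears in Rotar' (1979) and Xu,
Zhang and Wu (2014). Cutting a product at the largest gap between its time points
is standard in moment bounds (see, for example, Doukhan and Louhichi, 1999).
Lemma \ref{lem:mix}(i) is a weak form of an inequality of Dehling and Philipp
(1982), and Lemma \ref{lem:Lp} uses the mixingale decomposition of McLeish (1975).

In Section \ref{sec:def} we motivate the argument and define the test statistic.
In Section \ref{sec:sampling} we state the theorem and compare it with the
published statement. All proofs are in the Appendix.

\section{The quantile spectral density and the test statistic}\label{sec:def}

\subsection{Motivation}

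When $M$ squared sample covariances are multiplied out, we obtain about $T^2M$
products, one for each quadruple of times $(a,b,c,d)$ with
$b-a=d-c\in\{1,\ldots,M\}$. Their sum fluctuates on the scale $T\sqrt M$, the
square root of the number of terms. This suggests that any $o(T^2M)$ of the terms
can be dropped. To check this through the variance, we would fix one quadruple
and sum over the three free indices of a second one. However, the condition
$s>2$ only makes the mixing coefficients summable over two free indices. We
therefore cut each quadruple at its largest gap and condition on one side of the
cut. Each side has at most two free indices, and this is enough for a bound in
$L_1$.

\subsection{The quantile spectral density and its estimator}

For a strictly stationary time series $\{X_t\}$ with marginal distribution
function $F$, the quantile covariance and the quantile spectral density are
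\[
C_r(x,y)=\cov\big(I(X_0\le x),I(X_r\le y)\big),\qquad
G(x,y;\omega)=\frac1{2\pi}\sum_rC_r(x,y)e^{ir\omega}.
\]
\begin{defin}
A lag window is a real, even function $\lambda$, continuous on $[-1,1]$, zero
outside this interval and not identically zero. We write $\lambda_r=\lambda(r/M)$.
\end{defin}
We do not need the particular form of window used by Lee and Subba Rao. Let
$\widehat F_T$ be the empirical distribution function of $X_1,\ldots,X_T$, put
$Z_t(x)=I(X_t\le x)-\widehat F_T(x)$, and define
\[
\widehat C_r(x,y)=\frac1T\sum_{(a,b)\in\cP_r}Z_a(x)Z_b(y),\qquad
\widehat G_T(x,y;\omega)=\frac1{2\pi}\sum_r\lambda_r\widehat C_r(x,y)e^{ir\omega}.
\]
Lee and Subba Rao leave the range $\cP_r\subset\{1,\ldots,T\}^2$ implicit, and
there are two readings. Their smoothed periodogram formula corresponds to the
{\it circular} estimator, where $\cP_r$ consists of the pairs with
$b-a\equiv r\pmod T$. For the {\it ordinary} estimator it consists of the pairs
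with $b-a=r$. We treat both together.

\subsection{The test statistic}

The null hypothesis specifies the marginal distribution $F_0$ and the quantile
covariances $C_{0,r}$. Let $\|\cdot\|$ and $\ip\cdot\cdot$ be the norm and inner
product of $L_2(F_0\otimes F_0)$, and let $\omega_j=2\pi j/T$. The test statistic is
\begin{equation}\label{eq:Q}
\cQ_T=\frac1T\sum_{j=1}^T\Big\|\widehat G_T(\omega_j)
-\frac1{2\pi}\sum_r\lambda_rC_{0,r}e^{ir\omega_j}\Big\|^2
=\frac1{4\pi^2}\sum_r\lambda_r^2\,\|\widehat C_r-C_{0,r}\|^2,
\end{equation}
the second form being Parseval's identity for $T>2M$.

\section{Sampling properties}\label{sec:sampling}

From now on the null hypothesis is true, so that $F_0=F$ and $C_{0,r}=C_r$. We
exclude the trivial case of constant $X_t$, and impose the same condition as Lee
and Subba Rao.

\begin{assumption}\label{assum:A}
The series $\{X_t\}$ is strictly stationary, and there are $K<\infty$ and $s>2$
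such that, for $r\ge1$,
\[
\alpha(r):=\sup\big\{|P(A\cap B)-P(A)P(B)|:
A\in\sigma(X_u,u\le0),\ B\in\sigma(X_u,u\ge r)\big\}\le Kr^{-s}.
\]
\end{assumption}
Put $W_M(\theta)=\frac1{2\pi}\sum_r\lambda_re^{ir\theta}$ and
$\Delta_M=W_M*W_M$, all frequency integrals being over $[-\pi,\pi]$. The norming
constants are
\begin{align*}
E_T&=\frac1T\iint W_M(\omega-\theta)^2
\Big(\int G(x,x;\theta)\,dF(x)\Big)^2d\theta\,d\omega,\\
V_T&=\frac4{T^2}\iint\Delta_M(\theta_1-\theta_2)^2
\ip{G(\theta_1)}{G(\theta_2)}^2\,d\theta_1d\theta_2 .
\end{align*}
The inner product is real, because $G(y,x;\theta)=\overline{G(x,y;\theta)}$.

\begin{lemma}\label{lem:const}
Put $\tau_h=\int C_h(x,x)\,dF(x)$ and $\kappa=\sum_h\tau_h^2$. Under Assumption
\ref{assum:A}, as $M\to\infty$,
\[
E_T=\frac{\kappa}{4\pi^2T}\sum_r\lambda_r^2,\qquad
V_T\sim\frac{2M}{\pi T^2}\int_{-1}^1\lambda(u)^4du\int\|G(\theta)\|^4d\theta,
\]
where $\kappa$ and both integrals are positive.
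\end{lemma}

\begin{theorem}\label{thm:null}
Let Assumption \ref{assum:A} and the null hypothesis hold, and let $M\to\infty$
and $M/T\to0$.
\begin{itemize}
\item[(i)] For the circular estimator,
\[
V_T^{-1/2}(\cQ_T-E_T)\Dcon\mathcal N(0,1).
\]
\item[(ii)] For the ordinary estimator the same limit holds with $E_T$ replaced by
\[
E_T^*=\frac{\kappa}{4\pi^2T}\sum_r\Big(1-\frac{|r|}T\Big)\lambda_r^2 .
\]
It holds with $E_T$ itself if and only if $M^3/T^2\to0$.
\end{itemize}
\end{theorem}

\begin{remark}[The published statement]\rm
This is Theorem 3.2 of Lee and Subba Rao (2011) for the whole range of $s$ and
$M$, with two necessary corrections. The first is part (ii), which matters only
for the ordinary estimator with a very large bandwidth. The factor $1-|r|/T$ is
familiar from Hong (1996) and Xiao and Wu (2011). The second is that their
display of $V_T$ omits the complex conjugate in $\ip{G(\theta_1)}{G(\theta_2)}$.
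This has no effect when $G$ is real. In general it would put
$(\|\Re G\|^2-\|\Im G\|^2)^2$ in place of $\|G\|^4$ in Lemma \ref{lem:const},
which understates the limiting variance.
\end{remark}

\appendix

\section{Proofs}

Assumption \ref{assum:A} is in force throughout, and $T$ is large; in particular
$T>4M$. We write $\lesssim$ for inequality up to a constant depending only on
$K$, $s$ and $\lambda$. The norm of any Hilbert space is $\|\cdot\|$ (for
operators, the Hilbert--Schmidt norm), and $\|W\|_q=(\Ex\|W\|^q)^{1/q}$. For real
$t$ let $\cF_t=\sigma(X_u,u\le t)$. We call the bounded, zero mean variables
\[
\xi_a(x)=I(X_a\le x)-F(x),\qquad P_{a,b}(x,y)=\xi_a(x)\xi_b(y)-C_{b-a}(x,y)
\]
{\it monomials}, with {\it indices} $a,b$ and {\it thresholds} $x,y$.

We quote two textbook inequalities (Hall and Heyde, 1980, Appendix III and
Chapter 2). If $\eta$ is a real function of $\{X_u,u\ge n\}$ and $\nu>1$, the
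covariance inequality for mixing variables gives
\begin{equation}\label{eq:dav}
\Ex\big|\Ex(\eta|\cF_0)-\Ex\eta\big|\lesssim\alpha(n)^{1-1/\nu}\|\eta\|_\nu .
\end{equation}
If $\{d_j\}$ are martingale differences and $p\ge2$, Burkholder's inequality
gives $\|\sum_jd_j\|_p^2\le c_p\sum_j\|d_j\|_p^2$.

\begin{lemma}\label{lem:mix}
After decreasing $s$ slightly, keeping $s>2$, the following bounds hold.
\begin{itemize}
\item[(i)] If $W$ is a bounded function of $\{X_u,u\ge t+n\}$, $n\ge0$, with
values in a separable Hilbert space, then for $q\ge1$
\[
\|\Ex(W|\cF_t)-\Ex W\|_q\lesssim\|W\|_\infty(1+n)^{-s/q}.
\]
In particular $|C_r(x,y)|\lesssim(1+|r|)^{-s}$.
\item[(ii)] Let $f$ be a monomial and $f'$ a product of at most three monomials.
If some index of $f$ is at distance at least $D$ from every index of $f'$, then
$|\Ex(ff')|\lesssim(1+D)^{-s}$.
\end{itemize}
\end{lemma}
PROOF. (i) By boundedness we may take $q=1$ and $n\ge1$, and by approximation a
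space of finite dimension. For a standard normal vector $\zeta$ we have
$\|w\|=\sqrt{\pi/2}\,\Ex|\ip\zeta w|$. Apply (\ref{eq:dav}) to $\ip\zeta W$ with
$\zeta$ held fixed, and average over $\zeta$. By Jensen's inequality this gives
the bound $c_\nu n^{-s(1-1/\nu)}\|W\|_\infty$, with $c_\nu$ free of the
dimension. Choose $\nu$ with $s(1-1/\nu)>2$, and call this exponent $s$ from now on.

(ii) Multiplying out, we may take $f'$ to be a product of variables $\xi_u$. Let
$t$ be the distant index. If all indices of $f$ are within $D/2$ of $t$, write
$f'=f_-f_+$, where $f_-$ has the indices before $t$ and $f_+$ those after. Two
applications of (i) give
$\Ex(f_-ff_+)=\Ex f_-\,\Ex f\,\Ex f_++O((1+D)^{-s})$, and $\Ex f=0$. Otherwise
$f=\xi_t\xi_u+O((1+D)^{-s})$ with $|t-u|>D/2$, and the first case applies to
$\xi_t$ and $\xi_uf'$, with $D/2$ in place of $D$. \eop

The next lemma contains the second moment bounds that we need. Given a
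probability measure $\mu$ for the thresholds $(x,y)$ and a finite set $I$ of
times, we regard
\[
U_I=\big((\xi_a(x))_{a\in I},\ (P_{a,b}(x,y))_{a,b\in I}\big)
\]
as a vector in a direct sum of copies of $L_2(\mu)$. The measure $\mu$ will be
either a point mass or $F\otimes F$.

\begin{lemma}\label{lem:mom}
\begin{itemize}
\item[(i)] For nonrandom $A$ we have $\Ex\ip{U_I}A^2\lesssim\|A\|^2$. In
particular, a sum of $n$ distinct monomials with common thresholds and bounded
weights has variance $O(n)$.
\item[(ii)] If $I\subset[t+n,t+14n]$, there is an $\cF_t$-measurable $\rho\ge0$
with $\Ex\rho\lesssim(1+n)^{2-s}$ such that, for every bounded $\cF_t$-measurable $A$,
\[
\big|\Ex(\ip{U_I}A|\cF_t)\big|\le\sqrt\rho\,\|A\|,\qquad
\Ex(\ip{U_I}A^2|\cF_t)\lesssim(1+\rho)\|A\|^2 .
\]
\item[(iii)] Fix $d$. Let $\mathcal B$ be a set of triples
$(a,b,c)\in\{1,\ldots,T\}^3$ with $a+d\equiv b+c\pmod T$, in which $c$ takes at
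most $m$ values. For bounded nonrandom weights $w$ and any $x,y,z$,
\[
\Ex\Big(\sum_{\mathcal B}w_{a,b,c}\,P_{a,b}(x,y)\,\xi_c(z)\Big)^2
\lesssim\#\mathcal B+m^2 .
\]
\end{itemize}
\end{lemma}
PROOF. (i) Fix a coordinate $f$ of $U_I$. Only $O(D^2)$ coordinates have all
their indices within $D\ge1$ of the indices of $f$. By Lemma \ref{lem:mix}(ii),
the absolute row sums of the covariance kernel are therefore bounded by a
multiple of $\sum_{D=1,2,4,\ldots}D^{2-s}<\infty$. The claim follows from
$2|uv|\le u^2+v^2$.

(ii) Take
$\rho=\|\Ex(U_I|\cF_t)\|^2+\|\Ex(U_I\otimes U_I|\cF_t)-\Ex(U_I\otimes U_I)\|$.
The two inequalities follow from Cauchy--Schwarz and (i). Since
$\|U_I\|_\infty^2\lesssim(1+n)^2$, Lemma \ref{lem:mix}(i) bounds $\Ex\rho$.

(iii) A term of the expanded square is $\Ex(P_{a,b}\xi_cP_{a',b'}\xi_{c'})$. Call
two times close if they are within $D$. As in (i), it suffices to show that there
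are $O((\#\mathcal B+m^2)D^2)$ pairs of triples in which each of $a,b,a',b'$ is
close to an index of another factor. Any two entries of a triple determine the
third. Hence there are $O(m^2D^2)$ pairs with $a$ close to $c$ and $a'$ close to
$c'$. In the other pairs we may suppose, by symmetry, that $a$ is close to a
primed index. Choose the primed triple, and then $a$ in $O(D)$ ways. Now $b$ is
close either to a primed index or to $c\equiv a+d-b$. Each possibility leaves
$O(D)$ values of $b$, since a congruence $2b\equiv e$ has at most two solutions. \eop

We now remove $\widehat F_T$ from the statistic. Let
$S_r=\lambda_r\sum_{(a,b)\in\cP_r}P_{a,b}$, and regard $S=(S_1,\ldots,S_M)$ as an
element of $\mathcal H=L_2(F\otimes F)^M$.

\begin{lemma}\label{lem:replace}
We have $2\pi^2T^2\cQ_T=\|S\|^2+o_p(T\sqrt M)$.
\end{lemma}
PROOF. Put $\bar\xi=\widehat F_T-F$. For $0\le r\le M$ we have
$T\lambda_r(\widehat C_r-C_r)=S_r+\lambda_rD_r$, where
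\[
D_r=\Big(\sum_{\cP_r}C_{b-a}-TC_r\Big)
+\sum_{\cP_r}\big(\bar\xi\otimes\bar\xi-\xi_a\otimes\bar\xi-\bar\xi\otimes\xi_b\big).
\]
The first bracket has norm at most $r(\|C_r\|+\|C_{r-T}\|)\lesssim1$. By Lemma
\ref{lem:mom}(i), each of $T\bar\xi$, $\sum_{\cP_r}\xi_a$, $\sum_{\cP_r}\xi_b$ and
$S_r$ has $\|\cdot\|_2$-norm $O(\sqrt T)$. Thus $\sum_r\|D_r\|^2=O_p(M)$ and
$\|S\|^2=O_p(TM)$, and lag zero contributes $O_p(T)$ to $T^2\cQ_T$. The lags $r$
and $-r$ contribute equally to (\ref{eq:Q}), so Cauchy--Schwarz gives the result
with error $O_p(T+M\sqrt T)$. \eop

\noindent{\bf PROOF of Lemma \ref{lem:const}.} The formula for $E_T$ is
Parseval's identity, applied in $\omega$ and then in $\theta$. For each fixed $n$,
\begin{equation}\label{eq:riemann}
\frac1M\sum_{r\ge1}\lambda_r^2\lambda_{r+n}^2\to\int_0^1\lambda(u)^4du .
\end{equation}
Since $\Delta_M(\theta)=\frac1{2\pi}\sum_r\lambda_r^2e^{ir\theta}$, it follows that
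$\int\Delta_M(\theta)^2e^{in\theta}d\theta\sim\frac M{2\pi}\int_{-1}^1\lambda^4$
for every $n$. So the measure $M^{-1}\Delta_M(\theta)^2d\theta$ converges weakly
to a mass $\frac1{2\pi}\int_{-1}^1\lambda^4$ at zero. As $G$ is continuous in
$\theta$, this gives $V_T$. Finally $\tau_0=\int F(1-F)\,dF>0$ is the trace of
the covariance operator $C_0=\int G(\theta)d\theta$, so neither $\kappa$ nor $G$
vanishes. \eop

\subsection{Proof of Theorem \ref{thm:null}}

Let $\cT$ be the set of the $T^2M$ quadruples $(a,b,c,d)\in\{1,\ldots,T\}^4$ with
$b-a\equiv d-c\equiv r\pmod T$ for some $r\in\{1,\ldots,M\}$. For
$\cA\subset\cT$ define
\[
R(\cA)=\sum_{(a,b,c,d)\in\cA}\lambda_r^2
\big(\ip{P_{a,b}}{P_{c,d}}-\tau_{c-a}\tau_{d-b}\big).
\]
The following bound is the main step.

\begin{theorem}\label{thm:small}
Uniformly in $\cA\subset\cT$,
\[
\Ex|R(\cA)|\lesssim T\sqrt M\,\big\{(\#\cA/\#\cT)^{1/4}+o(1)\big\}.
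\]
\end{theorem}
PROOF. It is enough to prove the bound uniformly in fixed $(x,y)$ for
$\sum_{\cA}\lambda_r^2\psi$, where
\[
\psi=P_{a,b}(x,y)P_{c,d}(x,y)-C_{c-a}(x,x)C_{d-b}(y,y).
\]
For $g=1,2,4,\ldots$, $g\le T$, let $\cA_g$ consist of the quadruples in $\cA$
with diameter in $[g,2g)$, and put $m=\min(g,M)$. In $\cA_g$ we have $r\le2m$,
and so $\#\cA_g\lesssim Tgm$.

{\it Step 1: Cutting the quadruples.} Cut each quadruple in $\cA_g$ at a largest
gap between consecutive indices, which has length at least $g/3$. If both $(a,b)$
and $(c,d)$ straddle the cut, then $b-a=d-c$. Indeed, otherwise one pair would
have length at least $T-M>3M$, while the other would show that the largest gap is
at most $M$. So there are three kinds of cut, and up to an error $O(g^{-s})$,
\[
\psi=\begin{cases}
\xi_d\cdot P_{a,b}\,\xi_c&\text{if $d$ is alone (likewise for $a$, $b$ or $c$)},\\
P_{a,b}\cdot P_{c,d}&\text{for the cut }\{a,b\},\{c,d\},\\
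P_{a,c}\cdot P_{b,d}+C_{c-a}P_{b,d}+C_{d-b}P_{a,c}&\text{for the cut }\{a,c\},\{b,d\}.
\end{cases}
\]
Here $a,c$ carry the threshold $x$ and $b,d$ the threshold $y$. The errors sum to
$O(\sum_gTg^{2-s})=O(T)$. In the third line $c-a=d-b$, so the terms
$C_{c-a}P_{b,d}$ give each $P_{b,d}$ a total coefficient $O(M(1+|d-b|)^{-s})$. By
Lemma \ref{lem:mom}(i) their sum is $O(M\sqrt T)$ in $L_2$, and the same is true
of the terms $C_{d-b}P_{a,c}$. These contributions are all $o(T\sqrt M)$.

There remain the products marked with a dot. Each has the form $ff'$, where $f$
is a monomial on one side of the cut and $f'$ lies on the other. Fix $g$, and fix
which of the four letters precede the cut. Assumption \ref{assum:A} is unchanged
by time reversal, so we may suppose that $f$ is on the later side. Put $n=g/6$
and $\cG_j=\cF_{(j-1)n}$, and collect in $\eta_j$ the terms $\lambda_r^2ff'$ for
which the earliest index of $f$ lies in $(jn,(j+1)n]$. There are $O(T/g)$ values
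of $j$, and
\[
\eta_j=\ip{U_{(jn,(j+13)n]}}{A_j},
\]
where $\mu$ is a point mass and $A_j$ is $\cG_j$-measurable. The coordinate of
$A_j$ at $f$ is the sum of the $\lambda_r^2f'$ which accompany $f$. We bound it
by Lemma \ref{lem:mom}(iii) for the first kind of cut, where there are at most
$T$ monomials $f$, and by Lemma \ref{lem:mom}(i) for the other two. (The
congruence in (iii) is unchanged if $(a,b,c,d)$ is replaced by $(c,d,a,b)$ or
$(b,a,d,c)$, so any letter can be the lone one.) This gives
\begin{equation}\label{eq:coef}
\sum_j\Ex\|A_j\|^2\lesssim\Lambda_g^2:=\#\cA_g+Tm^2\lesssim Tgm .
\end{equation}

{\it Step 2: Summing over $j$.} Take $\rho_j$ from Lemma \ref{lem:mom}(ii), and put
\[
d_j=\big(\eta_j-\Ex(\eta_j|\cG_j)\big)I(\rho_j\le1).
\]
That lemma shows that $\Ex d_j^2\lesssim\Ex\|A_j\|^2$ and, on considering
$\rho_j\le1$ and $\rho_j>1$ separately, that
$\Ex(|\eta_j-d_j|\,|\,\cG_j)\lesssim\sqrt{\rho_j}\,\|A_j\|$. Moreover
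$\Ex(d_j|\cG_j)=0$ and $d_j$ is $\cG_{j+14}$-measurable, so $d_j$ and $d_{j'}$ are
uncorrelated when $|j-j'|\ge14$. By (\ref{eq:coef}) and Cauchy--Schwarz,
\begin{align*}
\Ex\Big|\sum_j\eta_j\Big|
&\lesssim\Lambda_g+\Lambda_g\Big(\frac Tg\,g^{2-s}\Big)^{1/2}\\
&\lesssim(\#\cA+TM^2)^{1/4}(TgM)^{1/4}+T\sqrt m\,g^{1-s/2}.
\end{align*}
Now sum over $g$. The first terms form a geometric series, whose sum is of order
$T\sqrt M(\#\cA/\#\cT+M/T)^{1/4}$. The second terms sum to $o(T\sqrt M)$ by
dominated convergence, since $\sum_gg^{1-s/2}<\infty$ and $m/M\to0$ for each $g$. \eop

We use Theorem \ref{thm:small} to pass to separated blocks. Put
\[
k=\lfloor\log\min(M,T/M)\rfloor,\qquad\ell=\lfloor T/k\rfloor,\qquad\gamma=\ell/k .
\]
Then $k\to\infty$, $k\le\log T$, and $\gamma\ge2M$ for large $T$. For
$1\le j\le k$ let $I_j$ be the set of integers in $((j-1)\ell+\gamma,j\ell]$, and
define the elements of $\mathcal H$
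\[
Y_t=(\lambda_rP_{t-r,t})_{r=1}^M,\qquad B_j=\sum_{t\in I_j}Y_t .
\]
The $B_j$ have mean zero and a common covariance operator $\Sigma$.

\begin{lemma}\label{lem:blocks}
Write $E_T^*=E_T$ in the case of the circular estimator. Then for both estimators
\begin{equation}\label{eq:reduce}
2\pi^2T^2(\cQ_T-E_T^*)=\sum_{j\ne j'}\ip{B_j}{B_{j'}}+o_p(T\sqrt M).
\end{equation}
Moreover $\|\Sigma\|_{\rm op}\lesssim\ell$, $\operatorname{tr}\Sigma\lesssim\ell M$ and
\begin{equation}\label{eq:HS}
2k^2\|\Sigma\|^2\sim(2\pi^2T^2)^2\,V_T\asymp T^2M .
\end{equation}
\end{lemma}
PROOF. Let $\cA_0=\bigcup_{r=1}^M\cP_r\times\cP_r$. For each $h$, all but $O(|h|)$
of the pairs $(a,b)\in\cP_r$ have $(a+h,b+h)\in\cP_r$. As $\sum_h|h\tau_h|<\infty$,
the sum of $\tau_{c-a}\tau_{d-b}$ over $\cP_r\times\cP_r$ is
$\kappa\,\#\cP_r+O(1)$. Therefore
\[
\|S\|^2=2\pi^2T^2E_T^*+R(\cA_0)+O(T).
\]
Let $\cA_1\subset\cA_0$ consist of the quadruples with $b$ and $d$ in two
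different blocks $I_j$, $I_{j'}$. Then $\#\cA_1=Mk(k-1)(\#I_1)^2\sim\#\cT$, so
$R(\cA_0\setminus\cA_1)=o_p(T\sqrt M)$ by Theorem \ref{thm:small}. Also
$R(\cA_1)=\sum_{j\ne j'}\ip{B_j}{B_{j'}}+O(TM\gamma^{1-2s})$, where the last term
is $O(T)$. Together with Lemma \ref{lem:replace} this proves (\ref{eq:reduce}).

The bounds on $\|\Sigma\|_{\rm op}$ and $\operatorname{tr}\Sigma$ are Lemma
\ref{lem:mom}(i), with $\mu=F\otimes F$ and with point masses respectively. For
$a<b$ and $c<d$ of joint diameter $D$ we have
\[
\Ex\big(P_{a,b}(x,y)P_{c,d}(x',y')\big)=C_{c-a}(x,x')C_{d-b}(y,y')+O(D^{-s}).
\]
Indeed, if the largest gap separates $\{a,c\}$ from $\{b,d\}$, this is Lemma
\ref{lem:mix}(i), and for any other cut both the expectation and the product are
$O(D^{-s})$ by Lemma \ref{lem:mix}. Summing over $b,d\in I_1$, we find that the
$(r,r')$ entry of $\Sigma/\ell$ is the kernel
$\lambda_r\lambda_{r'}\Gamma_{r-r',T}+O((r+r')^{1-s})$, where
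\[
\Gamma_{n,T}=\sum_h\frac{(\#I_1-|h|)_+}{\ell}\,C_{h+n}(x,x')C_h(y,y')
\ \to\ \Gamma_n=\sum_hC_{h+n}(x,x')C_h(y,y').
\]
The remainders are square summable over $(r,r')$, and
$|\Gamma_{n,T}|\lesssim(1+|n|)^{-s}$. Since
$\sum_n\Gamma_ne^{in\theta}=(2\pi)^2G(x,x';\theta)\overline{G(y,y';\theta)}$, we
obtain from (\ref{eq:riemann}), dominated convergence and Parseval's identity that
\[
\frac{\|\Sigma\|^2}{\ell^2M}\to\int_0^1\lambda(u)^4du\,\sum_n\|\Gamma_n\|^2
=(2\pi)^3\int_0^1\lambda(u)^4du\int\|G(\theta)\|^4d\theta .
\]
As $k\ell\sim T$, comparison with Lemma \ref{lem:const} gives (\ref{eq:HS}). \eop

Lindeberg's method requires one moment of order greater than two.

\begin{lemma}\label{lem:Lp}
There is $p\in(2,3]$ such that $\|\ip{B_1}v\|_p\lesssim\sqrt\ell$ for every
$\cF_0$-measurable $v\in\mathcal H$ with $\|v\|\le1$.
\end{lemma}
PROOF. Let $\eta_t=\ip{Y_t}v$, and fix $t\in I_1$ and $0\le n\le\gamma$. Then
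\[
\eta_t=\sum_{r\le n/2}\lambda_r\ip{P_{t-r,t}}{v_r}+\ip{\xi_t}\beta
-\sum_{r>n/2}\lambda_r\ip{C_r}{v_r},
\]
where $\beta(y)=\sum_{r>n/2}\lambda_r\int\xi_{t-r}(x)v_r(x,y)\,dF(x)$ is an
$\cF_{t-n/2}$-measurable element of $L_2(F)$.

We first show that $\|\beta\|_4\lesssim1$. The variable $\|\beta\|^2$ is a
quadratic form in the $\xi_{t-r}$, $r>n/2$, with coefficients
$A_{r,r'}(x,x')=\lambda_r\lambda_{r'}\int v_r(x,y)v_{r'}(x',y)\,dF(y)$, and
$\|A\|\lesssim1$. Centring the products gives
$\|\beta\|^2=\ip{U_{[t-M,t)}}A+e(v)$, where $\mu=F\otimes F$ and $e(v)$ is the
value that $\Ex\|\beta\|^2$ takes for nonrandom $v$. Lemma \ref{lem:mom}(i),
applied for each $y$, shows that $e(v)\lesssim1$. As $v$ is
$\cF_{t-2M}$-measurable, Lemma \ref{lem:mom}(ii) shows that the other term is
bounded in $L_2$.

Now condition $\eta_t$ on $\cF_{t-n}$. To the first sum we apply Lemma
\ref{lem:mix}(i) with $W=(P_{t-r,t})_{r\le n/2}$. In the second term we condition
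first on $\cF_{t-n/2}$, and use H\"older's inequality and the same lemma with
$W=\xi_t$. The result is
\[
\|\Ex(\eta_t|\cF_{t-n})\|_p\lesssim(1+n)^{1/2-s/p}+(1+n)^{-s(1/p-1/4)}+(1+n)^{1-s}.
\]
At $p=2$ all three exponents are less than $-1/2$. So we can fix $p\in(2,3]$ and
$\varepsilon>0$ for which the bound is $O((1+n)^{-1/2-\varepsilon})$.

Let $n_0$ be the largest power of two not exceeding $\gamma$, and write
\[
\eta_t=\Ex(\eta_t|\cF_{t-n_0})+\sum_{n=1,2,4,\ldots,n_0}
\big\{\Ex(\eta_t|\cF_{t-\lfloor n/2\rfloor})-\Ex(\eta_t|\cF_{t-n})\big\}.
\]
For each $n$, the terms in braces are martingale differences as $t$ runs through
a residue class modulo $n$. Burkholder's inequality on each of the $n$ classes gives
\[
\Big\|\sum_{t\in I_1}\eta_t\Big\|_p\lesssim\ell\gamma^{-1/2-\varepsilon}
+\sum_{n=1,2,4,\ldots}n\,(\ell/n)^{1/2}\,n^{-1/2-\varepsilon}\lesssim\sqrt\ell,
\]
where we have used $\ell/\gamma=k\le\log T$. \eop

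\noindent{\bf PROOF of Theorem \ref{thm:null}.} Let $N_1,\ldots,N_k$ be
independent $\mathcal N(0,\Sigma)$ vectors in $\mathcal H$, independent of
$\{X_t\}$, and put
$\Phi(z_1,\ldots,z_k)=(T\sqrt M)^{-1}\sum_{j\ne j'}\ip{z_j}{z_{j'}}$. We compare
the characteristic functions of $\Phi(B_1,\ldots,B_k)$ and $\Phi(N_1,\ldots,N_k)$
at a fixed point $\theta$, on which constants may now depend. We have
\[
\Phi(B_1,\ldots,B_{j-1},z,N_{j+1},\ldots,N_k)=\Phi_j+\frac{\ip z{v_j}}{\sqrt T},
\qquad v_j=\frac2{\sqrt{TM}}\Big(\sum_{j'<j}B_{j'}+\sum_{j'>j}N_{j'}\Big),
\]
where $\Phi_j$ and $v_j$ are measurable with respect to the $\sigma$-field
$\cG_j$ generated by $\cF_{(j-1)\ell}$ and $N_{j+1},\ldots,N_k$. Hence the two
characteristic functions differ by at most $\sum_j\delta_j$, where
\[
\delta_j=\Ex\Big|\Ex\Big(e^{i\theta\ip{B_j}{v_j}/\sqrt T}
-e^{i\theta\ip{N_j}{v_j}/\sqrt T}\,\Big|\,\cG_j\Big)\Big| .
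\]
The squared norm of each of the two sums in $v_j$ is a constant of size $O(TM)$
plus a variable of $L_1$-norm $O(T\sqrt M)$. For the first sum this variable has
the form $R(\cA)$, so Theorem \ref{thm:small} applies. For the second, the mean is
at most $k\operatorname{tr}\Sigma$ and the variance at most $2k^2\|\Sigma\|^2$.
By Markov's inequality there is a constant $L$ with
$P(\|v_j\|>L)\lesssim M^{-1/2}$ for all $j$.

On the event $\|v_j\|\le L$ we use $|e^{iu}-1-iu+u^2/2|\le|u|^p$. The vector
$B_j/\sqrt T$ has norm $O(T)$ and depends only on times after
$(j-1)\ell+\gamma/2$. By Lemma \ref{lem:mix}(i), its first two conditional
moments differ from those of $N_j/\sqrt T$ by $O(T^2\gamma^{-s})$ in $L_1$. Both
remainders have expectation $O((\ell/T)^{p/2})$: for $B_j$ by stationarity and
Lemma \ref{lem:Lp}, with the Gaussian vectors held fixed, and for $N_j$ because
$\|\Sigma\|_{\rm op}\lesssim\ell$. Altogether
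\[
\sum_{j=1}^k\delta_j\lesssim k\big(M^{-1/2}+T^2\gamma^{-s}+k^{-p/2}\big)\to0,
\]
since $k\le\log M$, $\gamma\sim T/k^2$, $s>2$ and $p>2$.

It remains to consider the Gaussian form. Diagonalise $\Sigma$, and also the
$k\times k$ matrix with zeros on the diagonal and ones elsewhere, which has trace
zero and eigenvalues $k-1,-1,\ldots,-1$. This gives
$\sum_{j\ne j'}\ip{N_j}{N_{j'}}=\sum_nw_n(\zeta_n^2-1)$, with independent standard
normal $\zeta_n$, where
\[
\max_n|w_n|\le k\|\Sigma\|_{\rm op}\lesssim T,\qquad
2\sum_nw_n^2=2k(k-1)\|\Sigma\|^2\sim(2\pi^2T^2)^2V_T\asymp T^2M .
\]
As $M\to\infty$, Lyapunov's theorem shows that this sum, divided by
$2\pi^2T^2V_T^{1/2}$, tends to $\mathcal N(0,1)$. The ratio of this divisor to
$T\sqrt M$ has a positive limit, so the same holds for
$\sum_{j\ne j'}\ip{B_j}{B_{j'}}$. By (\ref{eq:reduce}),
$V_T^{-1/2}(\cQ_T-E_T^*)\Dcon\mathcal N(0,1)$ for both estimators. Finally, for the
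ordinary estimator $V_T^{-1/2}(E_T-E_T^*)\asymp M^{3/2}/T$, which proves the last
assertion of (ii). \eop

\begin{thebibliography}{99}

\bibitem{dp} Dehling, H. and Philipp, W. (1982). Almost sure invariance
principles for weakly dependent vector-valued random variables.
{\it Ann. Probab.} 10, 689--701.

\bibitem{dl} Doukhan, P. and Louhichi, S. (1999). A new weak dependence condition
and applications to moment inequalities. {\it Stochastic Process. Appl.} 84, 313--342.

\bibitem{ei} Eichler, M. (2008). Testing nonparametric and semiparametric
hypotheses in vector stationary processes. {\it J. Multivariate Anal.} 99, 968--1009.

\bibitem{ha} Hagemann, A. (2011). Robust spectral analysis. arXiv:1111.1965.

\bibitem{hh} Hall, P. and Heyde, C. C. (1980). {\it Martingale Limit Theory and
Its Application.} Academic Press, New York.

\bibitem{ho} Hong, Y. (1996). Consistent testing for serial correlation of
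unknown form. {\it Econometrica} 64, 837--864.

\bibitem{kl} Kley, T., Volgushev, S., Dette, H. and Hallin, M. (2016). Quantile
spectral processes: asymptotic analysis and inference. {\it Bernoulli} 22, 1770--1807.

\bibitem{ls} Lee, J. and Subba Rao, S. (2011). The quantile spectral density and
comparison based tests for nonlinear time series. arXiv:1112.2759.

\bibitem{le} Leucht, A., Paparoditis, E., Rademacher, D. and Sapatinas, T. (2022).
Testing equality of spectral density operators for functional processes.
{\it J. Multivariate Anal.} 189. arXiv:2004.03412.

\bibitem{li} Lindeberg, J. W. (1922). Eine neue Herleitung des
Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. {\it Math. Z.} 15, 211--225.

\bibitem{mc} McLeish, D. L. (1975). A maximal inequality and dependent strong
laws. {\it Ann. Probab.} 3, 829--839.

\bibitem{ro} Rotar', V. I. (1979). Limit theorems for polylinear forms.
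{\it J. Multivariate Anal.} 9, 511--530.

\bibitem{sh} Shao, X. (2011). Testing for white noise under unknown dependence and
its applications to diagnostic checking for time series models.
{\it Econometric Theory} 27, 312--343. Preprint version: arXiv:0906.5179.

\bibitem{xw} Xiao, H. and Wu, W. B. (2011). Asymptotic inference of
autocovariances of stationary processes. arXiv:1105.3423.

\bibitem{xzw} Xu, M., Zhang, D. and Wu, W. B. (2014). $L^2$ asymptotics for
high-dimensional data. arXiv:1405.7244.

\end{thebibliography}

\end{document}
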